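\documentclass[letterpaper,10pt,conference]{ieeeconf}
\usepackage{times,amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\CX}{\mathrm{CX}}
\newcommand{\CZ}{\mathrm{CZ}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Cfree}{\mathcal{C}_{\mathrm{free}}}
\newcommand{\Cpair}[1]{\mathcal{C}_{\mathrm{pair}}^{#1}}
\newcommand{\Cfib}{\mathcal{C}_{\mathrm{fib}}}

\begin{document}

\title{\LARGE \bf Near-Optimal Compilation of Logical Clifford Simulation Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The protection offered by a quantum code depends on the physical circuits into which logical operations are compiled. For Clifford quantum simulation kernels on the $[[n,n-2,2]]$ code family, existing compilers choose among a few candidate circuits. We bound the cost of all Clifford realizations and give new compilation strategies. Let $w$ be the least weight of the encoded rotation axis. We prove that the minimum number of two-qubit gates is exactly $2w-3$, with or without ancillas, and determine the minimum ancilla-free depth, $2\log_2 w+O(1)$, to within two layers. Six further gates and two ancillas suffice to detect every harmful single fault, and fewer ancillas never do. With $o(w)$ ancillas, a fault-tolerant unitary circuit of $(2+o(1))w$ gates reaches depth about $1.44\log_2 w$. This is asymptotically shallower than the parity tree and than every other ancilla-free Clifford realization.
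\end{abstract}

\section{Introduction}

Error-detecting codes of high rate offer protection at a qubit overhead that present devices can afford. The $[[n,n-2,2]]$ family~\cite{gottesman,self} is the leading example. Its benefit is limited by compilation, since each gate and each layer adds fault locations, and one faulty two-qubit gate can already cause an undetected logical error.

For Clifford quantum simulation kernels (C-QSKs) on this family, \emph{Chen and Rengaswamy}~\cite{sas} developed the \emph{solve-and-stitch} (SAS) construction. \emph{Popov et al.}~\cite{pbs} improved it by \emph{piecewise-best selection} (PBS) among the solutions of \emph{logical Clifford synthesis} (LCS)~\cite{lcs}. The PBS circuits have up to quadratically many gates and at least linear depth. A stronger baseline follows from \emph{Chen et al.}~\cite{transvection}, who realize a kernel as one physical Pauli rotation. If its axis has weight $w$, a standard parity tree implements it with $2w-3$ gates in depth $2\lceil\log_2w\rceil-1$, though without fault tolerance. We measure our results against this baseline.

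\medskip
\noindent\textbf{Main Contributions of this Work.} The following results hold for every Hadamard placement.
\renewcommand{\labelenumi}{\Roman{enumi}.}
\begin{enumerate}
\item We prove that no Clifford realization has fewer than $2w-3$ two-qubit gates, whatever use it makes of stabilizers and ancillas.
\item We remove a layer from the parity tree for infinitely many $w$, and prove that the resulting strategy is always within two layers of the ancilla-free optimum.
\item We give a fault-tolerant realization with $2w+3$ two-qubit gates and two ancillas, and prove that two ancillas are necessary.
\item We lower the leading depth coefficient from $2$ to about $1.44$ with $o(w)$ ancillas, while keeping fault tolerance and an asymptotically optimal gate count.
\end{enumerate}

\medskip
\noindent
Sec.~\ref{sec:prelim} fixes the model and reviews earlier work. Sec.~\ref{sec:primitives} introduces two small primitives, and Sec.~\ref{sec:strategies} extends them to all sizes and states the theorems. Sec.~\ref{sec:evaluation} compares resource counts, and Sec.~\ref{sec:discussion} describes what remains open. The proofs are in the appendix.

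\section{Preliminaries and Prior Work}\label{sec:prelim}

Let $n=k+2\ge4$ be even, and write $G_I=\prod_{i\in I}G_i$ for a single-qubit gate $G$. The code has stabilizer generators $X_{[n]},Z_{[n]}$ and logical operators $\overline X_i=X_1X_{i+1}$, $\overline Z_i=Z_{i+1}Z_n$. For a Hermitian Pauli operator $Q$, put
\begin{equation}
R(Q)=\tfrac12(1+Q)+\tfrac{\ii}{2}(1-Q),
\end{equation}
so that $P=R(Z)$ is the phase gate. The encoded C-QSK with Hadamard gates on $I_h\subseteq[k]$, $|I_h|=h$, is $R(\overline Q)$ with $\overline Q=\overline X_{I_h}\overline Z_{[k]\setminus I_h}$.

Up to phase, a Pauli operator is a vector in $(\mathbb F_2^2)^n$. Commutation is given by the symplectic form $\langle\cdot,\cdot\rangle$, and the stabilizers form the space $\St$ of constant vectors. Let $v$ be the vector of $\overline Q$. Grouping the qubits by the value of $v_i$ gives classes of sizes $(h+1,k-h+1)$ for odd $h$ and $(h,k-h,2)$ for even $h$. Each vector in $v+\St$ vanishes on exactly one class, possibly an empty one. All four vectors therefore have even weight, and the least weight is
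\begin{equation}\label{eq:w}
w=2\left\lfloor\frac{\min(h,k-h)}2\right\rfloor+2\;\le\;\frac n2+1 .
\end{equation}
Equality on the right requires that $h=k/2$ is even. In that case $v$ takes three values, each at least twice.

\subsubsection{Logical Realizations}
A \emph{realization} is a circuit of arbitrary one- and two-qubit Clifford gates on the $n$ data qubits and $a\ge0$ ancillas. It must map $|\psi\rangle|0^a\rangle$ to $R(\overline Q)|\psi\rangle|0^a\rangle$ for all code states $|\psi\rangle$, up to a global phase. Connectivity is unrestricted. The count $N$ and depth $D$ refer to two-qubit gates, including any SWAP gates.

If an ancilla-free realization has symplectic matrix $U$, then $\Delta=U+\mathbb I$ obeys the Pauli constraints
\begin{equation}\label{eq:constraint}
\Delta u\in\langle u,v\rangle v+\St\qquad\text{for all }u\in\St^\perp .
\end{equation}
With ancillas, the same holds after their $Z$ operators are added to $\St$. Logical operators are thus prescribed only up to stabilizers. This admits all LCS solutions and many further ones with the same action on the code space; see also~\cite{albert}.

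\subsubsection{Fault Tolerance}
A \emph{fault} is an arbitrary Pauli error on the qubits of one gate, or on one qubit during idling, preparation or readout. A run is accepted if all ancillas read $0$ and the final syndrome is trivial. As in~\cite{pbs}, this syndrome measurement is ideal. A realization is \emph{fault-tolerant} if every accepted run with at most one fault has the correct output. This is the distance-two notion, called weak fault tolerance in~\cite{gerhard}.

\subsection{The Piecewise-Best Selection (PBS) Strategy}
PBS~\cite{pbs} turns three of the eight LCS solutions into closed-form circuits and selects one according to $h$. For even $h$, its middle strategy, which coincides with SAS, has $\binom k2$ two-qubit gates. Its strategy for $h<k/4$ has
\begin{equation}\label{eq:low}
h(k-h)+\binom h2+\binom n2-\binom{k-h}2
\end{equation}
gates, and the count for $h>3k/4$ follows by exchanging $h$ and $k-h$.

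\subsection{The Parity-Tree Strategy}
Any representative $Q$ of $\overline Q$ gives a realization $R(Q)$~\cite{transvection}. Choose one of weight $w$, with support $A$. Single-qubit gates at both ends of the circuit turn $Q$ into $Z_A$, and we describe all constructions in this frame. With $x_J=\bigoplus_{j\in J}x_j$, the task becomes
\begin{equation}\label{eq:task}
|x\rangle\mapsto \ii^{\,x_A}|x\rangle .
\end{equation}
Balanced CNOT trees~\cite{moore,cowtan} collect the parities of two halves of $A$. One gate $R(ZZ)$ acts on the roots, and the trees are undone. This gives $N=2w-3$ and $D=2\lceil\log_2w\rceil-1$.

The count $2w-3$ is known~\cite{sriluckshmy,nie}. \emph{Sriluckshmy et al.}~\cite{sriluckshmy} argue its optimality for the unencoded, parameterized rotation in a hardware-native model, using causal paths between pairs of qubits. We use such paths too. \emph{J{\o}rgensen}~\cite{lmc} bounds the ancilla-free CNOT count of a fixed Clifford operator, and light cones give a depth bound of $\log_2w$ for parity~\cite{fang}. These bounds concern a prescribed operation, whereas a logical realization is unconstrained outside the code space.

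\subsection{Flag Gadgets}
The flag gadgets of \emph{Chao and Reichardt}~\cite{chao} protect individual two-qubit gates and underlie the fault-tolerant circuits of~\cite{sas,gerhard}. For $R(ZZ)$, two ancillas and six two-qubit gates suffice; see \emph{Dasu and Criger}~\cite{dasu}, who extend the gadget to smaller angles. Protecting gates one at a time multiplies the count. Parity circuits pose a further difficulty, since a phase error on the parity wire is itself a logical error~\cite{blocklevel}.

\section{Compilation Primitives for Small Systems}\label{sec:primitives}

Both primitives rest on the standard identity
\begin{equation}\label{eq:phase}
\ii^{\,y_1\oplus\dots\oplus y_g}=\prod_r\ii^{\,y_r}\prod_{r<c}(-1)^{y_ry_c}.
\end{equation}
Indeed, if $s$ of the bits equal one, both sides are $\ii^{s^2}$.

\smallskip
\noindent\emph{A five-qubit primitive.}
For $|A|=5$ the parity tree has five layers. The following four layers suffice:
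\begin{equation}\label{eq:five}
\begin{aligned}
&1)\ \CX_{2\to1},\ \CZ_{3,5}; &&2)\ \CX_{4\to3},\ \CZ_{1,5};\\
&3)\ \CZ_{1,3},\ \CZ_{4,5}; &&4)\ \CX_{2\to1},\ \CX_{4\to3},
\end{aligned}
\end{equation}
with $P_1P_3P_5$ applied after the second. Put $y=x_1\oplus x_2$ and $y'=x_3\oplus x_4$. The circuit restores all bits and produces the phase
\[
\ii^{\,y+y'+x_5}(-1)^{x_3x_5+yx_5+yy'+x_4x_5},
\]
which equals $\ii^{\,y\oplus y'\oplus x_5}$ by \eqref{eq:phase}. The saving comes from using qubit $4$ while it would otherwise idle. Idle slots are exploited in a similar spirit for fan-out in~\cite{low}.

\smallskip
\noindent\emph{A protected parity register.}
A \emph{pair} consists of two ancillas and stores a bit $y$ as
\[
|\Phi_y\rangle=\tfrac1{\sqrt2}\bigl(|0,y\rangle+|1,y\oplus1\rangle\bigr).
\]
This is the smallest of Shor's cat-state ancillas~\cite{shor}, and Bell pairs also protect flags in~\cite{dasu}. Preparing $|\Phi_0\rangle$ takes one two-qubit gate. We use four operations.
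\begin{itemize}
\item \emph{Load.} A CNOT from data qubit $j$ to either wire adds $x_j$ to the stored bit.
\item \emph{Add.} Two parallel CNOTs between corresponding wires add the bit of one pair to that of another.
\item \emph{Phase.} One gate $R(ZZ)$ on a pair produces $\ii^y$.
\item \emph{Couple.} CZ gates between all wires of two pairs produce $(-1)^{yy'}$ with four gates in two layers. Coupling a pair to a data qubit takes two gates in two layers.
\end{itemize}
Of these, only the phase operation has a gate on both wires of a pair. If the pair stores $x_J$, a $ZZ$ fault there acts as $Z_J$. Call $J$ \emph{detectable} if $Z_J$ has nonzero syndrome. The set $A$ is not detectable, but \eqref{eq:phase} allows us to split it into parts that are. The code's own stabilizers then guard the phase gates.

\section{Compilation Strategies for Arbitrary System Sizes}\label{sec:strategies}

\subsection{Compilation Strategy without Ancillas}
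Let $d=\lceil\log_2w\rceil$. If $w\le5\cdot2^{d-3}$, split $A$ into five nonempty groups of size at most $2^{d-3}$. Collect their parities by CNOT trees, apply \eqref{eq:five} to the roots, and undo the trees. This takes $2(w-5)+8$ gates and $2(d-3)+4$ layers. For all other $w$, use the parity tree. The resulting strategy $\Cfree$ has
\begin{equation}\label{eq:free}
(N,D)=\begin{cases}(2w-2,\,2d-2),&w\le5\cdot2^{d-3},\\(2w-3,\,2d-1),&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Compilation Strategy for Low Fault-Tolerant Gate Count}
Partition $A$ into detectable sets $J_1,J_2,\dots$. Both fault-tolerant strategies consist of six blocks.
\begin{itemize}
\item[(1)] Prepare all pairs in $|\Phi_0\rangle$.
\item[(2)] Use loads and additions to store each $x_{J_r}$ in one or more pairs. One singleton part may instead remain in its data qubit, which is then never loaded.
\item[(3)] In one layer, produce $\ii^{\,x_{J_r}}$ once for each $r$.
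\item[(4)] In two layers, couple a copy of $x_{J_r}$ to a copy of $x_{J_c}$ for each $r<c$, using each copy at most once.
\item[(5)] Undo block (2).
\item[(6)] Undo block (1).
\end{itemize}
By \eqref{eq:phase}, every such circuit implements \eqref{eq:task} exactly.

The strategy $\Cpair m$ uses $m\ge1$ pairs. Fix $z\in A$ and take $J_1=A\setminus\{z\}$ and $J_2=\{z\}$. Both sets have the nonzero syndrome of $Z_z$. Load the qubits of $J_1$ evenly onto the $2m$ ancilla wires and add the pairs along a binary tree. Then apply the phases and couple the root to $z$.

\subsection{Compilation Strategy for Low Fault-Tolerant Depth}
A tree must gather the parity in one place and then retrace its steps. The strategy $\Cfib$ avoids this. It forms $g$ parts, with $g$ somewhat below $\sqrt w$, and computes $g$ copies of each partial parity. The copies are made with the Fibonacci schedule known from one-way gossiping~\cite{entringer,even}.

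Let $F_0=0$, $F_1=1$ and $F_{\ell+1}=F_\ell+F_{\ell-1}$, and let $\varphi=(1+\sqrt5)/2$. For $w\ge4$, put $m=\lceil\log_2w\rceil$ and $b=\lceil\log_2m\rceil$. Let $g=F_t\ge3$ be the least Fibonacci number with
\begin{equation}\label{eq:g}
(g-2)(B-1)\ge w,\qquad B=2bmg .
\end{equation}

\smallskip
\noindent\emph{Partition.}
While at least $B$ qubits of $A$ remain, take $B$ of them as a new part. If this set is not detectable, return one qubit, which makes it detectable. If the final remainder is nonempty and not detectable, split off one qubit, which makes both pieces detectable. There are at most $w/(B-1)+2\le g$ parts.

\smallskip
\noindent\emph{Parity network.}
Give each part $J_r$ its own $g$ cells of $m$ pairs. Load its qubits onto their $2mg$ wires in $b$ layers, and sum each cell by a tree in $b$ further layers. The roots now store bits $y_c$, $c\in\mathbb Z_g$, whose sum is $x_{J_r}$. With indices modulo $g$, define
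\[
\sigma_\ell(c)=y_c\oplus y_{c+1}\oplus\dots\oplus y_{c+F_\ell-1}.
\]
The roots form a bank storing $\sigma_1$, and $g$ fresh pairs form a bank storing $\sigma_0=0$. Since
\begin{equation}
\sigma_{\ell+1}(c)=\sigma_{\ell-1}(c)\oplus\sigma_\ell(c+F_{\ell-1}),
\end{equation}
one layer of $g$ disjoint additions turns the bank storing $\sigma_{\ell-1}$ into one storing $\sigma_{\ell+1}$. After $t-1$ layers, one bank holds $g$ copies of $\sigma_t=x_{J_r}$.

\smallskip
\noindent\emph{Phases.}
Apply the phase operation to copy $r$ of part $r$. For $r<c$, couple copy $c$ of part $r$ to copy $r$ of part $c$.

\subsection{Correctness and Optimality}
The following theorems hold for every C-QSK on the $[[n,n-2,2]]$ code, with $w$ as in \eqref{eq:w}. They are proved in the appendix.

\begin{theorem}\label{thm:ft}
The strategies $\Cpair m$ and $\Cfib$ are fault-tolerant realizations. The first uses $2m$ ancillas and has
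\[
N=2w+6m-3,\quad
D\le2\Bigl\lceil\frac{w-1}{2m}\Bigr\rceil+2\lceil\log_2m\rceil+5 .
\]
The second uses $O(w/\log\log w)$ ancillas and has
\begin{align*}
N&=2w+O(w/\log\log w),\\
D&\le\log_\varphi w+O(\log\log w),
\end{align*}
where $\log_\varphi w\approx1.44\log_2w$.
\end{theorem}

\begin{theorem}\label{thm:count}
Every realization, with any number of ancillas, has $N\ge2w-3$.
\end{theorem}

\begin{theorem}\label{thm:depth}
For a realization of depth $D$ with $a$ ancillas, let $L=2^{\lceil D/2\rceil}+2^{\lfloor D/2\rfloor}-1$. Then $(a+3)L\ge w$. If $a=0$, then
\begin{equation}\label{eq:depth}
L\ge\min(w,\,2n/5).
\end{equation}
Hence $\Cfree$ exceeds the minimum ancilla-free depth by at most two layers. It attains the minimum whenever $w$ is a power of two and $w\le2n/5$.
\end{theorem}

\begin{theorem}\label{thm:anc}
Every fault-tolerant realization uses at least two ancillas.
\end{theorem}

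Thus $\Cpair1$ has the fewest ancillas possible, and it is six gates above a bound that holds even without fault tolerance. The first inequality of Theorem~\ref{thm:depth} shows that a depth coefficient below $2$, as achieved by $\Cfib$, requires $w^{\Omega(1)}$ ancillas.

\section{Analytical Evaluation}\label{sec:evaluation}

Tab.~\ref{tab:counts} evaluates the formulas at $k=20$, the size studied in~\cite{pbs}. No simulation is involved. The large drop from PBS to the parity tree is due to the earlier work reviewed in Sec.~\ref{sec:prelim}, and Theorem~\ref{thm:count} shows that no further gate can be removed. At $h=10$, the fault-tolerant circuit $\Cpair1$ has $27$ gates, against $190$ for the unprotected PBS circuit. Replacing each gate of any realization by a six-gate flag gadget would give at least $6(2w-3)=126$ gates before cancellations. For $w=2$, however, the known gadget is one gate shorter than $\Cpair1$.

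\begin{table}[tbp]
\centering
\caption{Two-qubit count $N$ and depth $D$ for $k=20$. The entries for $h$ and $k-h$ agree. Only $\Cpair1$ is fault-tolerant.}
\label{tab:counts}
\begin{tabular}{lccccc}
\hline
$h$ & 2 & 4 & 6 & 8 & 10\\
$w$ & 4 & 6 & 8 & 10 & 12\\
\hline
PBS, $N$ & 115 & 181 & 190 & 190 & 190\\
Parity tree, $N/D$ & 5/3 & 9/5 & 13/5 & 17/7 & 21/7\\
\hline
Lower bound ($a=0$) & 5/3 & 9/4 & 13/5 & 17/5 & 21/5\\
$\Cfree$, $N/D$ & 5/3 & 9/5 & 13/5 & 18/6 & 21/7\\
$\Cpair1$, $N/D$ & 11/9 & 15/11 & 19/13 & 23/15 & 27/17\\
\hline
\end{tabular}
\end{table}

Suppose that $\Lambda$ locations fail independently, each with probability at most $p$. By Theorem~\ref{thm:ft}, our protected circuits accept a wrong output with probability at most $\binom\Lambda2p^2$. By Theorem~\ref{thm:anc}, this probability is of first order in $p$ under depolarizing noise for every ancilla-free realization, including PBS and the parity tree.

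\section{Discussion and Outlook}\label{sec:discussion}

We have determined the gate count of logical C-QSKs on the $[[n,n-2,2]]$ family exactly, and their ancilla-free depth to within two layers. Fault tolerance costs only an additive constant in gates, and ancillas reduce the depth by a constant factor. The constructions use only that every weight-one error has nonzero syndrome. They therefore apply to $R(Q)$ for any logical Pauli operator $Q$ on any stabilizer code with this property, including the $[[8,3,3]]$ code studied in~\cite{blocklevel}.

The results have limits. The circuits detect faults and do not correct them. The advantage of $\Cfib$ is asymptotic and does not appear at the sizes in Tab.~\ref{tab:counts}. The lower bounds concern unitary Clifford circuits without free relabeling of qubits. With measurements and feed-forward, constant depth is known to be possible~\cite{baeumer,moflic}.

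Three gaps remain: two layers in the ancilla-free depth, six gates in the fault-tolerant count, and the depth coefficient with ancillas, which lies between the light-cone value $1$ and $1/\log_2\varphi$.

\appendix

\subsection{Proof of Theorem~\ref{thm:ft}: Fault Tolerance}

\begin{lemma}\label{lem:ft}
Every circuit built from blocks (1)--(6) is fault-tolerant.
\end{lemma}

\begin{proof}
The ideal circuit maps the stabilizer group at any time onto the group measured at the end. An accepted fault must therefore commute with all current stabilizers. At each layer boundary of blocks (2) and (5), including their ends, these stabilizers include
\begin{itemize}
\item[(a)] $XX$ on each pair;
\item[(b)] $ZZ$ on each pair times $Z_J$, where $x_J$ is its current bit;
\item[(c)] each code stabilizer times some product of $X$ operators on ancillas.
\end{itemize}
Item (c) holds because data qubits act only as controls.

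Consider an accepted error at such a boundary that touches at most one wire per pair and at most one data qubit. By (a), its ancilla part is a product of $X$ operators. By (c), its data part then has zero syndrome, so it is trivial. By (b), the ancilla part is trivial too. This covers all faults in blocks (2) and (5), all faults in the second layer of block (4), and all data faults before block (2) or after block (5).

Next consider an ancilla fault in block (1), in block (6) including readout, or in a phase operation. It is equivalent to an error on one pair at the start of block (2), the end of block (5), or the end of block (2), respectively. By (a) and (b), an accepted error of this kind is $II$, $XX$, $YY$ or $ZZ$. Up to stabilizers it is thus $1$ or $Z_J$. In the first two cases $J$ is empty, so the error is harmless. In the third case $J$ is detectable, so $Z_J$ is rejected by (c).

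Every remaining fault belongs to a one-qubit location of block (3) or to the first layer of block (4). Move it to the boundary between these blocks. There (a) and (b) still hold, because they commute with the phase gates. The error touches at most one wire per pair. If it touches both an ancilla and a data qubit, that qubit was never loaded and does not occur in (b). Hence (a) and (b) force the ancilla part of an accepted error to be trivial. What is left acts on at most one data qubit. It can be moved to the end of block (2), where the first case applies.
\end{proof}

\begin{proof}[Theorem~\ref{thm:ft}]
By \eqref{eq:phase} and Lemma~\ref{lem:ft}, only the resources remain to be counted.

In $\Cpair m$, blocks (1) and (2) contain $m+(w-1)+2(m-1)$ gates in at most $1+\lceil(w-1)/(2m)\rceil+\lceil\log_2m\rceil$ layers. Blocks (5) and (6) cost the same. Blocks (3) and (4) add three gates in three layers.

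For $\Cfib$, consecutive Fibonacci numbers differ by a factor of at most two, so \eqref{eq:g} gives $g^2=O(w/(bm))$. From $F_t\ge\varphi^{t-2}$ we obtain $t\le\frac12\log_\varphi w+O(1)$, and in particular $t=O(m)$. There are at most $g^2(m+1)=O(w/b)$ pairs. Loading and unloading take $2w$ gates, and all other operations take $O(g^2(m+t))=O(w/b)$. The depth is at most $2(1+2b+t-1)+3$. The claim follows from $b=\Theta(\log\log w)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:count}: Gate Count}

We use the gossip theorem~\cite{baker}. Suppose that each of $q\ge4$ parties holds a secret, and that in a call two parties exchange all they know. Then at least $2q-4$ calls are needed before everyone knows every secret.

If a helper without a secret takes part, at least $2q-3$ calls are needed. To see this, let the helper's successive partners be $i_1,\dots,i_r$. Delete its first call. For $j\ge2$, replace its $j$th call by one between $i_{j-1}$ and $i_j$, omitted if they coincide. By induction, $i_j$ then knows all that the helper knew after call $j$, and no remaining party knows less than before. Removing the helpers one by one thus saves at least one call.

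\begin{proof}[Theorem~\ref{thm:count}]
Suppose $N\le2w-4$. Then $N\le n-2$ by \eqref{eq:w}. Form the graph with one edge per two-qubit gate. Its connected components divide the data qubits into $c\ge n-N\ge2$ nonempty sets, which we also call components.

\smallskip
\noindent\emph{Step 1: an identity for the blocks of $\Delta$.}
No nontrivial stabilizer is supported in one component, so the maximally mixed code state is maximally mixed on each component. The ancillas attached to a component therefore return to $|0\rangle$ for every input to that component. Hence the circuit induces a Clifford operator $U$ on the data that is a product over components and satisfies \eqref{eq:constraint}.

Let $\Delta_{li}$ be the $2\times2$ block of $\Delta$ from input $i$ to output $l$. For $l\ne i$, it vanishes unless a time-ordered path of gates leads from $i$ to $l$. For $\alpha,\beta\in\mathbb F_2^2$, write $\alpha\beta^*$ for the map $\xi\mapsto\langle\beta,\xi\rangle\alpha$. The sum of $\xi$ on qubit $i$ and $\xi$ on qubit $i'$ lies in $\St^\perp$. Apply \eqref{eq:constraint} to it and add the output entries at $l$ and $l'$. The constant vector cancels, which leaves
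\begin{equation}\label{eq:rect}
\Delta_{li}+\Delta_{li'}+\Delta_{l'i}+\Delta_{l'i'}=(v_l+v_{l'})(v_i+v_{i'})^* .
\end{equation}

\smallskip
\noindent\emph{Step 2: $v$ is constant outside some component $K$.}
Divide the components into two groups, and take $l,l'$ in one group and $i,i'$ in the other. The left side of \eqref{eq:rect} vanishes, so $v$ is constant on one of the groups. This proves the claim if $v$ is nonconstant on some component, or if $c=2$.

Otherwise $v$ is constant on each component. Since $v\notin\St$, two components have different values $\alpha,\beta$, and $v$ has a single value $\gamma$ on all the others. If $\gamma\in\{\alpha,\beta\}$, the claim holds. If not, take $l=i$ of value $\gamma$, $l'$ of value $\alpha$ and $i'$ of value $\beta$. Then $\Delta_{ii}=(\gamma+\alpha)(\gamma+\beta)^*$. Exchanging $l'$ and $i'$ gives $\Delta_{ii}=(\gamma+\beta)(\gamma+\alpha)^*$. These maps have different images, a contradiction.

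After adding a stabilizer to $v$, we may assume $v=0$ outside $K$.

\smallskip
\noindent\emph{Step 3: the case $c=2$.}
Here $N=n-2$ and $w=n/2+1$. The graph is thus a forest on the data qubits without repeated edges. By the remark after \eqref{eq:w}, $v$ takes two distinct nonzero values $\alpha,\beta$, each at least twice. Let $K'$ be the other component. Taking $l,i\in K$ and $l',i'\in K'$ in \eqref{eq:rect} shows that all blocks within $K'$ equal one matrix $\Gamma$, and that
\[
\Delta_{li}=v_lv_i^*+\Gamma\qquad(l,i\in K).
\]
Since $U$ preserves the product of two vectors $\xi,\eta$ on one qubit of $K'$,
\[
\langle\xi,\Gamma\eta\rangle+\langle\Gamma\xi,\eta\rangle+|K'|\,\langle\Gamma\xi,\Gamma\eta\rangle=0 .
\]
For $\xi=\alpha$ and $\eta=\beta$, this excludes both $\Gamma=\alpha\beta^*$ and $\Gamma=\beta\alpha^*$. Every qubit of value $\alpha$ and every qubit of value $\beta$ are therefore joined by time-ordered paths in both directions. In a forest the path is unique, and it can be time-ordered both ways only if it is a single edge. Two qubits of each value then form a four-cycle, a contradiction.

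\smallskip
\noindent\emph{Step 4: the case $c\ge3$.}
Choose $l'$ and $i'$ in two different components other than $K$. Then \eqref{eq:rect} gives $\Delta_{li}=v_lv_i^*$ on $K$. Let $A$ now denote the support of $v$, so $|A|\ge w$. Time-ordered paths join all ordered pairs in $A$. In particular $N\ge1$, which forces $w\ge4$. Read as calls, the gates solve the gossip problem on $A$. It follows that $|A|=w$, that $N=2w-4$, and that all two-qubit gates lie within $A$.

Restrict to $A$ and write $U=U_2U_1$, with $w-2$ gates in each half. Neither half connects $A$. Let $K_1(q)$ and $K_2(q)$ be the components of qubit $q$ in the two halves. If $q$ lies in the support of $U_1v$, choose $e$ supported on $q$ with $\langle e,U_1v\rangle=1$. Then
\[
v=\Delta U_1^{-1}e=U_2e+U_1^{-1}e,
\]
so $A=K_1(q)\cup K_2(q)$.

The vector $U_1v$ is nonzero on every component of the first half, because $v$ is. Its support therefore contains some $q'\notin K_1(q)$. Then $K_1(q')\subseteq K_2(q)$, and so $K_2(q')=K_2(q)$. We obtain $A=K_1(q')\cup K_2(q')=K_2(q)$, although the second half does not connect $A$.
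\end{proof}

\subsection{Proof of Theorem~\ref{thm:depth}: Depth}

\begin{proof}
Write $U=U_2U_1$, with $\lfloor D/2\rfloor$ layers in $U_1$ and $\lceil D/2\rceil$ in $U_2$. For $e$ of weight one,
\[
\Delta U_1^{-1}e=U_2e+U_1^{-1}e
\]
is supported in two light cones that share a qubit. Its weight is thus at most $L$. The vectors $U_1^{-1}e$ span the whole space, so $M=\operatorname{im}\Delta$ has a basis of vectors of weight at most $L$.

The map that sends $u$ to its syndrome together with $\langle u,v\rangle$ is onto $\mathbb F_2^{a+3}$. Hence some sum $u$ of at most $a+3$ vectors $U_1^{-1}e$ has zero syndrome and $\langle u,v\rangle=1$. By \eqref{eq:constraint}, $v'=\Delta u$ represents $\overline Q$, so $w\le\wt(v')\le(a+3)L$.

Now let $a=0$ and assume $L<2n/5$. We show $L\ge w$. Put $V=\St+\operatorname{span}(v)$ and $j=\dim(M\cap\St)$. The identity $\langle\Delta u,Uu'\rangle=\langle u,\Delta u'\rangle$ gives $\ker\Delta=M^\perp$. By \eqref{eq:constraint}, $\Delta$ maps $V^\perp$ into $M\cap\St$. Thus $V^\perp\cap M^\perp$ has codimension at most $j$ in $V^\perp$, that is, $\dim(V+M)\le3+j$. Since $\dim(V\cap M)\le j+1$, we get
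\[
\dim M\le2j+1 .
\]
\begin{itemize}
\item If $j=0$, then $v'$ is the only basis vector, so $L\ge w$.
\item If $j=1$, then $M$ contains a stabilizer $s$ of weight $n>2L$. The basis must have three vectors, with sum $s$. The vectors $v'$ and $v'+s$ are sums over complementary nonempty subsets of it. One of them is a basis vector, so $L\ge w$.
\item If $j=2$, then $\St\subseteq M$, so at least two basis vectors are nonzero on each qubit. This gives $5L\ge2n$, which was excluded.
\end{itemize}
This proves \eqref{eq:depth}. With $n\ge2w-2$, it implies $w<\frac54(L+1)$. Let $d=\lceil\log_2w\rceil$. If $D\le2d-5$, then $w<15\cdot2^{d-5}<2^{d-1}$, which is false. If $D=2d-4$, then $w<5\cdot2^{d-3}$, and $\Cfree$ has depth $D+2$ by \eqref{eq:free}. If $D\ge2d-3$, its depth is at most $D+2$ as well. Finally, let $w=2^d\le2n/5$. Then $D\le2d-2$ would give $L\le w-1$, contrary to \eqref{eq:depth}.
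\end{proof}

\subsection{Proof of Theorem~\ref{thm:anc}: Ancilla Count}

\begin{proof}
Suppose that a fault-tolerant realization has one ancilla, possibly idle. We show by induction that every prefix acts as $E\Pi$ on inputs with the ancilla in $|0\rangle$. Here $\Pi$ consists of a wire permutation and single-qubit Clifford gates, and $E$ is a two-qubit Clifford gate involving the wire to which $\Pi$ moves the ancilla. Further single-qubit gates can be absorbed into $E$ or $\Pi$.

After such a prefix, the image $s$ of the ancilla's $Z$ is the only nontrivial stabilizer of weight at most two. All others act on the $n-1\ge3$ wires outside $E$. The wires of the next two-qubit gate carry $16$ Pauli operators, but there are only $8$ syndromes. Some nontrivial error on them is therefore accepted. By fault tolerance it is a stabilizer, so it equals $s$.

If $s$ has weight two, the next gate acts on the same wires as $E$ and merges with it. If $s$ has weight one, then $E$ leaves a fixed stabilizer state on one wire and the data qubit, up to a Clifford gate, on the other. In that case $E$ can be absorbed into $\Pi$, and the next gate becomes the new $E$. This completes the induction.

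At the end of the circuit $s$ has weight one. The kernel is thus realized by a permutation and single-qubit gates, which preserve weights. Choose $u\in\St^\perp$ with $\langle u,v\rangle=1$. By \eqref{eq:constraint}, its image is $u+v'$ for some $v'\in v+\St$, and $v'$ has even weight. Checking one qubit at a time gives
\[
\wt(u+v')\equiv\wt(u)+\wt(v')+\langle u,v'\rangle\pmod2 .
\]
The weight of $u$ therefore changes parity, a contradiction.
\end{proof}

\end{document}
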